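\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

\title[Hyperbolic structures on knitted fabrics]
{Hyperbolic structures on knitted fabrics, and annulus sums of swatches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A doubly periodic knitted fabric defines a link in the thickened torus.
We show that this link is hyperbolic for every pattern of knit and purl
stitches, even if arbitrary cables are added. Without cables, the volume
per stitch is at least $10.66\ldots$, with equality exactly for striped
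patterns. We also give sum formulas for the Alexander polynomial and the
volume. This proves three conjectures of Kuzbary, Markande, Matsumoto
and Pritchard.
\end{abstract}

\maketitle

\section{Introduction}

The quotient of a doubly periodic fabric by a lattice of its translations
is a link $L$ in the thickened torus $T\times\R$. We identify $T\times\R$
with the complement of a Hopf link $H$ in $S^3$, so that $L$ has the same
complement as the classical link $H\cup L$. In \cite{MG}, H.~Morton and
S.~Grishanov studied fabrics through the Alexander polynomial of $H\cup L$.

In \cite{MM}, S.~Markande and E.~Matsumoto described the links produced by
weft knitting, called {\it swatches}, and two {\it annulus sums}, which put
swatches side by side or one above the other. The basic swatches are the
knit and the purl. Their repeated sums are the following links.

\begin{dfn}
(1) Consider a square with sides $S,W,N,E$ (south, west, north, east).
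A {\it left clasp} consists of an arc from $S$ to $E$ and an arc from $W$
to $N$, hooked together with two crossings, as in the left half of
Figure 1.1. Its {\it sign} is $+1$ if the strands entering at $S$ and $N$
pass over at their first crossings, and $-1$ if they pass under.
Reflecting in the side $E$, and keeping the heights of the strands, gives
the {\it right clasp} of the same sign. A {\it stitch} is a left clasp
followed on the east by the right clasp of the same sign. It is a
{\it knit} if the sign is $+1$, and a {\it purl} otherwise.

(2) An $m\times n$ {\it chart} is a function
$\e\colon\Z/m\times\Z/n\to\{\pm1\}$. Divide $T$ into $m$ columns and $n$
rows, and put a stitch of sign $\e(i,j)$ in column $i$ and row $j$. We
denote the resulting link in $T\times\R$ by $L(\e)$. The chart is
{\it striped} if $\e(i,j)$ depends only on $i$ or only on $j$.

(3) Consecutive rows of $L(\e)$ are joined by $2m$ strands. A
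{\it cabled form} of $L(\e)$ is obtained by replacing these strands, in
each of the $n$ places, by an arbitrary $2m$-string braid of the annulus.
The cables and twisted stitches of knitters are special cases.
\end{dfn}

\begin{center}
\begin{tikzpicture}[scale=1.25]
\foreach \s/\d in {1/0,-1/2}{
\begin{scope}[shift={(\d,0)},xscale=\s]
\draw[gray] (-1,-1) rectangle (1,1);
\begin{scope}[very thick,rounded corners=3pt]
\draw (0,-1)--(0,-.85)--(-.35,-.6)--(-.35,.35)--(.23,.35);
\draw (.47,.35)--(.6,.35)--(.85,0)--(1,0);
\draw (-1,0)--(-.85,0)--(-.6,-.35)--(-.47,-.35);
\draw (-.23,-.35)--(.35,-.35)--(.35,.6)--(0,.85)--(0,1);
\end{scope}
\end{scope}}
\node[below] at (0,-1) {$S$};
\node[above] at (0,1) {$N$};
\node[left] at (-1,0) {$W$};
\node at (.83,-.3) {$E$};
\end{tikzpicture}

Figure 1.1: A knit stitch.
\end{center}

In \cite{KMMP}, M.~Kuzbary, S.~Markande, E.~Matsumoto and S.~Pritchard
made three conjectures on the basis of computer calculations.
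(See Definition \ref{sum} for the notation.)

\smallskip
(A) Every swatch built from knits and purls by annulus sums is hyperbolic.

(B) Volume is additive under the meridional annulus sum $L_1*L_2$ of
one-component hyperbolic swatches.

(C) For $n$-component swatches,
$\Delta_{L_1*L_2}\doteq\Delta_{L_1}\Delta_{L_2}/(t-1)^n$.
\smallskip

We prove all three. Theorem \ref{main} gives (A) and extends it to all
cabled forms. It also determines the least volume of $L(\e)$ for each size
of chart, and all the charts which attain it. Theorem \ref{sums} gives (B)
and (C).

\begin{rem}
(1) Hyperbolicity of alternating links in thickened surfaces is treated in
\cite{A1,CKP,HP}. These results do not apply to the diagram of $L(\e)$,
which fails to alternate in the middle of every stitch. The triangulation
we use is that of J.~Weeks \cite{We}. In \cite{CKP}, A.~Champanerkar,
I.~Kofman and J.~Purcell put angle structures on such triangulations in the
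alternating case.

(2) In \cite{A2}, C.~Adams and his coauthors obtained hyperbolicity
criteria and volume bounds by cutting a link into tangles, reflecting the
tangles, and applying \cite{AST}. We use their cutting idea. What we add is
an explicit one-parameter family of hyperbolic structures on a clasp. Its
right-angled member is the structure that reflection would give. The sharp
bound comes from a different member.

(3) Our proof of (B) is a direct application of Adams' theorem on
thrice-punctured spheres \cite{Ad}. For (C) we follow P.~Kirk,
C.~Livingston and Z.~Wang \cite{KLW}, who factored the Alexander polynomial
of a closed string link by means of its Gassner matrix. The point is to
control this matrix for a swatch.
\end{rem}

\begin{ex}
Stockinette, rib and garter fabrics have the charts $\e=1$, $\e=(-1)^i$ and
$\e=(-1)^j$ respectively. These are striped, and we will see that they all
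have the same volume per stitch. Seed fabric, $\e=(-1)^{i+j}$, has strictly
larger volume per stitch.
\end{ex}

\section{Preliminaries and statement of results}

A {\it longitude} is a straight circle in $T\times\R$ in the direction of
the rows. Write $H=H_1\cup H_2$ and $S^3-H_1=D\times S^1$, where $D$ is an
open disk and $H_2=\{0\}\times S^1$. As in \cite{MM}, the longitudes are
the other circles $\{\mathrm{pt}\}\times S^1$. They have linking number $1$
with $H_1$ and $0$ with $H_2$. A disk $D\times\{\mathrm{pt}\}$ punctured by
$H_2$ is a {\it meridional annulus}.

\begin{dfn}[\cite{MM,KMMP}]\label{sum}
(1) Cut $T\times\R$ along an annulus parallel to the rows. In the cut
manifold take a link isotopic to the split union of $n$ longitudes and a
trivial link. An $n$-component {\it swatch} is obtained by fusing each
trivial component to one of the $n$ others, along a band which runs across
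the cut. We use only one consequence of this definition: a swatch is
concordant in $T\times\R$ to the union $U_n$ of $n$ longitudes.

(2) For $k=1,2$, let $L_k$ be an $n$-component swatch with a meridional
annulus which meets each component once. Cutting along it turns
$H_2\cup L_k$ into a string link $\sigma_k$ with $n+1$ strings in
$D\times[0,1]$. The {\it meridional annulus sum} $L_1*L_2$ is obtained by
closing up $\sigma_1\sigma_2$.

(3) We write $\Delta_L$ for the multivariable Alexander polynomial of
$H\cup L$. Its variables are $t$ for $H_1$, $s_0$ for $H_2$, and
$s_1,\ldots,s_n$ for $L$. The symbol $\doteq$ means equality up to a unit.
\end{dfn}

A link $L$ is {\it hyperbolic} if its complement has a complete hyperbolic
structure of finite volume. We denote this volume by $\vol(L)$. An
{\it angle structure} on an ideal triangulation assigns to the three pairs
of opposite edges of each tetrahedron three positive angles with sum $\pi$,
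so that the total angle around each edge is $2\pi$. We use the following
known results. All manifolds are orientable.

\begin{thm}\label{known}
{\rm(1)} {\rm(Casson, Lackenby \cite{La}; see \cite[Theorem 1.1]{FG}.)}
Let $M$ be the interior of a compact $3$-manifold bounded by tori. If an
ideal triangulation of $M$ has an angle structure, then $M$ is hyperbolic.

{\rm(2)} {\rm(\cite[Theorem 9.1]{AST}, \cite[Theorem 5.5]{CFW}.)}
Let $A$ and $B$ be complete hyperbolic $3$-manifolds of finite volume with
totally geodesic boundary, possibly disconnected. Let $M$ be obtained by
gluing them by a homeomorphism $f\colon\partial A\to\partial B$. Then $M$
is hyperbolic and $\vol(M)\ge\vol(A)+\vol(B)$. If equality holds, then
$\partial A$ is isotopic to a totally geodesic surface in $M$.

{\rm(3)} {\rm(\cite[Theorem 3.1]{Ad}.)}
An incompressible, properly embedded thrice-punctured sphere in a
hyperbolic $3$-manifold of finite volume is isotopic to a totally geodesic
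one.
\end{thm}

\begin{rem}\label{weights}
(1) If equality holds in Theorem \ref{known} (2), then $f$ is isotopic to
an isometry. Indeed, by Mostow--Prasad rigidity for the doubles of $A$ and
$B$, the structures which $A$ and $B$ inherit from $M$ are the given ones.

(2) Choose a horosphere at each vertex of an ideal hyperbolic tetrahedron.
The {\it weight} of an edge is $e^{d/2}$, where $d$ is the signed distance
between the horospheres at its ends. The three products of the weights of
opposite edges are the sides of a Euclidean triangle. The dihedral angle at
a pair of opposite edges is the angle of this triangle opposite to their
product. Any six positive weights whose products form a triangle occur in
this way (see \cite{LY}).

Suppose that the edges of a finite ideal triangulation carry such weights.
Suppose also that the resulting angles add up to $2\pi$ at interior edges
and to $\pi$ at boundary edges. Then the tetrahedra fit together with
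matching horospheres. Hence they give a complete hyperbolic structure of
finite volume with totally geodesic boundary.
\end{rem}

Let $\Lambda(x)=-\int_0^x\log|2\sin u|\,du$. An ideal tetrahedron with
angles $\alpha,\beta,\gamma$ has volume
$\Lambda(\alpha)+\Lambda(\beta)+\Lambda(\gamma)$. The regular ideal
tetrahedron and octahedron have volumes $v_3=2\Lambda(\pi/6)$ and
$v_8=8\Lambda(\pi/4)$. Put $\theta_0=\arccos(1/\sqrt8)$,
$\varphi_0=\arccos(3/4)$ and
$$V=12\Lambda(\theta_0)+12\Lambda(\varphi_0)
+4\Lambda(\theta_0-\varphi_0)\approx10.667.$$
For comparison, $8v_3+v_8\approx11.783$ and $5v_3+v_8\approx8.739$.

We can now state our results.

\begin{thm}\label{main}
Let $\e$ be an $m\times n$ chart.

{\rm(1)} The link $L(\e)$ is hyperbolic, and
$$V\,mn\ \le\ \vol(L(\e))\ \le\ (8v_3+v_8)\,mn.$$

{\rm(2)} The equality $\vol(L(\e))=V\,mn$ holds if and only if $\e$ is
striped.

{\rm(3)} Every cabled form of $L(\e)$ is hyperbolic, and has volume at
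least $(5v_3+v_8)\,mn$.
\end{thm}

\begin{thm}\label{sums}
Let $L=L_1*L_2$ be a meridional annulus sum of two $n$-component swatches.

{\rm(1)} We have $(t-1)^n\Delta_L\doteq\Delta_{L_1}\Delta_{L_2}$.

{\rm(2)} If $n=1$ and $L_1,L_2$ are hyperbolic, then $L$ is hyperbolic and
$\vol(L)=\vol(L_1)+\vol(L_2)$.
\end{thm}

\section{Proof of Theorem \ref{main}.}

Let $M=T\times\R-L(\e)$. The torus is divided into $2mn$ squares, each
containing one clasp. We call the part of $M$ lying over a square a
{\it block}. The regions of the diagram are open disks: there is a bigon
inside each square, and a hexagon around each vertex of the squares.

We recall the triangulation of \cite{We}. Cut $M$ along the surfaces lying
over the diagram and over its dual graph, and collapse the strips which run
along the strands to edges. Since every component has both an overcrossing
and an undercrossing, this gives an ideal triangulation of $M$, with one
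tetrahedron for each of the four corners at each crossing. The vertices of
this tetrahedron are the overpass, the underpass, and the two ends
$\pm\infty$ of $T\times\R$. There are four kinds of edges:
\begin{itemize}
\item a {\it crossing arc} joins the two strands at a crossing;
\item a {\it post} joins $-\infty$ to $+\infty$ through a region;
\item an {\it upper edge} joins a strand to $+\infty$, and remains the same
edge along the strand until the strand passes under a crossing;
\item a {\it lower edge} joins a strand to $-\infty$, and remains the same
edge until the strand passes over a crossing.
\end{itemize}
Consider a corner between a half $o$ of the overpass and a half $u$ of the
underpass. The pairs of opposite edges of its tetrahedron are:

I. the crossing arc and the post;

II. the upper edge of $o$ and the lower edge of $u$;

III. the lower edge of $o$ and the upper edge of $u$.

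The two tetrahedra in a bigon are glued along two faces and form a pillow.
Its two crossing arcs are distinct edges, and its four outer faces are
glued to four other tetrahedra of the same block. Hence we can flatten the
pillow without changing $M$. Each block now consists of six tetrahedra
around a single crossing arc $c$.

We describe the block of a left clasp; that of a right clasp is its mirror
image. It has posts $v_{SW},v_{SE},v_{NW},v_{NE}$ at its corners. Each side
$X\in\{S,W,N,E\}$ of the block is punctured once by the link. It consists
of two ideal triangles, each bounded by a post and by the upper and lower
edges at the puncture. If the strand entering at $X$ passes over at its
first crossing, we call the lower edge $X'$ and the upper edge $X''$.
Otherwise we exchange these names.

For the sign $+1$, the side of the bigon on the arc from $S$ to $E$ has
upper edge $S''$ and lower edge $E''$. The other side of the bigon has
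upper edge $N''$ and lower edge $W''$. For the sign $-1$, the words upper
and lower are exchanged. In both cases the six tetrahedra are as follows.
$$
\begin{array}{c|ccc}
 &\mathrm{I}&\mathrm{II}&\mathrm{III}\\ \hline
\tau_{SW}& c,\ v_{SW}& S'',\ W''& S',\ W'\\
\tau_{NE}& c,\ v_{NE}& N'',\ E''& N',\ E'\\ \hline
\tau_{S}& c,\ v_{SE}& S'',\ W''& S',\ N''\\
\tau_{W}& c,\ v_{NW}& S'',\ W''& W',\ E''\\
\tau_{N}& c,\ v_{NW}& N'',\ E''& N',\ S''\\
\tau_{E}& c,\ v_{SE}& N'',\ E''& E',\ W''
\end{array}
$$
We call $v_{SW},v_{NE}$ the {\it single} corners and $v_{SE},v_{NW}$ the
{\it double} corners of the block, according to the number of tetrahedra
there.

Let $0<\varphi<\theta<\pi/2$. We give the pairs I, II, III the angles
\begin{equation}\label{angles}
\begin{array}{ll}
(\pi-2\theta,\ \theta-\varphi,\ \theta+\varphi)
 &\text{ in }\tau_{SW},\tau_{NE},\\[2pt]
(\theta,\ \varphi,\ \pi-\theta-\varphi)
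 &\text{ in }\tau_S,\tau_W,\tau_N,\tau_E.
\end{array}
\end{equation}

\begin{claim}\label{anglesum}
The total angle of a block is $2\pi$ at $c$, and $\pi$ at each $X'$ and
$X''$. It is $\pi-2\theta$ at a single corner and $2\theta$ at a double
corner.
\end{claim}

By the table, the sum at $c$ is $2(\pi-2\theta)+4\theta$. The sum at $X'$
is $(\theta+\varphi)+(\pi-\theta-\varphi)$, and the sum at $X''$ is
$(\theta-\varphi)+2\varphi+(\pi-\theta-\varphi)$. The sums at the corners
are read from column I. This proves the claim.

Use the same $\theta,\varphi$ in all blocks. An upper or lower edge of $M$
receives the angle $\pi$ from each of its two sides, whatever the signs of
the clasps are. At a post, two single and two double corners meet, so the
total angle is $2\pi$. Thus we have an angle structure, and $L(\e)$ is
hyperbolic by Theorem \ref{known} (1).

Next we make the blocks geometric. Assume from now on that
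$\sin\theta=\sqrt2\sin\varphi$, and put
$$r=\frac{\sin\varphi}{\sin(\theta+\varphi)},\qquad
p=\frac{\sin2\theta}{\sin(\theta+\varphi)},\qquad
q=\frac{r\sin\theta}{\sin(\theta+\varphi)}.$$
Given weights on a block, let $\rho(X)$ be the weight of the upper edge on
the side $X$ divided by the weight of the lower edge.

\begin{claim}\label{block}
Let $\kappa>0$. On a block of sign $\eta$, the angles \eqref{angles} are
realized by weights with the following properties. The single corners have
weight $p$ and the double corners have weight $q$. On each side, the
weights of the upper and lower edges have product $r$. Moreover
$$\rho(S)=\rho(N)=\kappa,\qquad\rho(W)=\rho(E)=\kappa\,r^{-2\eta}.$$
\end{claim}

First give the weight $1$ to $c$ and to every $X'$, the weight $r$ to every
$X''$, and the stated weights to the posts. The products for the pairs
I, II, III are $(p,r^2,1)$ in the first two tetrahedra and $(q,r^2,r)$ in
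the other four. Since
$$\sin(\theta-\varphi)\sin(\theta+\varphi)
=\sin^2\theta-\sin^2\varphi=\sin^2\varphi,$$
we have $r^2=\sin(\theta-\varphi)/\sin(\theta+\varphi)$. Hence both triples
are proportional to the sines of the angles \eqref{angles}, as
Remark \ref{weights} (2) requires. At this stage
$\rho(S)=\rho(N)=r^{\eta}$ and $\rho(W)=\rho(E)=r^{-\eta}$. Now multiply
the weights of all upper edges by $(\kappa r^{-\eta})^{1/2}$, and divide
those of all lower edges by the same number. This does not change the
products, and the claim follows.

A {\it half-column} is a cyclic stack of $n$ blocks glued along their sides
$S$ and $N$. The manifold $M$ is the union of $2m$ half-columns, glued
along $2m$ {\it walls}. Each wall is an open annulus with $n$ punctures.

\begin{claim}\label{column}
Each half-column has a complete hyperbolic structure with totally geodesic
boundary, of volume $nV/2$.
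\end{claim}

Take $(\theta,\varphi)=(\theta_0,\varphi_0)$. We have
$\sin^2\theta_0=7/8=2\sin^2\varphi_0$ and $\varphi_0=\pi-2\theta_0$.
Therefore $\sin(\theta_0+\varphi_0)=\sin\theta_0$, and
$$p=q=r=1/\sqrt2.$$
Apply Claim \ref{block} with the same $\kappa$ to all blocks of the
half-column. In the stack, single corners are glued to double corners.
Their weights agree because $p=q$, and their angles add up to $\pi$. The
weights of the upper and lower edges on the sides $S,N$ agree as well. By
Claim \ref{anglesum} and Remark \ref{weights} (2), we obtain the required
structure. By \eqref{angles}, each block has volume
$6\Lambda(\theta_0)+6\Lambda(\varphi_0)+2\Lambda(\theta_0-\varphi_0)=V/2$.
This proves the claim.

Let $A$ be the disjoint union of the left half-columns and $B$ that of the
right ones. Theorem \ref{known} (2) gives $\vol(M)\ge V\,mn$.

For the upper bound, straighten the $12mn$ tetrahedra in the hyperbolic
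structure of $M$. Their signed volumes add up to $\vol(M)$, and each is at
most $v_3$ (see \cite{Th}). The two clasps of a stitch are mirror images,
so the edge $E'$ of its left clasp has valence four in $M$. It lies in
$\tau_{NE}$, $\tau_E$ and their mirror images. If one of these four
tetrahedra has non-positive volume, then together they contribute at most
$3v_3<v_8$. Otherwise their angles $\gamma_1,\ldots,\gamma_4\in(0,\pi)$ at
$E'$ add up to a multiple of $2\pi$, hence to $2\pi$. An ideal tetrahedron
with an angle $\gamma$ has volume at most $2\Lambda(\gamma/2)$, the volume
of the isosceles one. Since $\Lambda$ is concave on $[0,\pi/2]$, the four
contribute at most $8\Lambda(\pi/4)=v_8$. The stitch has eight other
tetrahedra, and (1) follows.

We turn to (2). In the structure of Claim \ref{column} we have $r^{-2}=2$.
So on either wall of a half-column in column $i$, the ratio $\rho$ at the
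puncture in row $j$ is
$$\rho_j=\kappa\,2^{\e(i,j)}.$$
Suppose that $\e$ is striped. If $\e$ depends only on $j$, take $\kappa=1$
everywhere. If it depends only on $i$, take $\kappa=2^{-\e(i,j)}$ in column
$i$. In both cases the weights agree across all the walls. Hence they
define the complete structure of $M$, and $\vol(M)=V\,mn$.

Conversely, suppose that $\vol(M)=V\,mn$. By Remark \ref{weights} (1), each
wall receives the same marked hyperbolic structure from its two sides. It
also receives the same ideal triangulation, so the two sets of shear
coordinates agree. Consider the post of a wall between rows $j$ and $j+1$.
It is the diagonal of a quadrilateral whose sides are the upper and lower
edges at the punctures in these two rows. Its shear coordinate is the
logarithm of the ratio of the products of weights of opposite sides
\cite{Pe}. With a sign convention fixed on the wall, this is
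$$\log(\rho_{j+1}/\rho_j)=\bigl(\e(i,j+1)-\e(i,j)\bigr)\log2.$$
Comparing the two sides of the wall between columns $i$ and $i+1$, we see
that $d(j)=\e(i,j+1)-\e(i,j)$ is independent of $i$. If $d$ is identically
zero, then $\e$ depends only on $i$. If $d(j_0)\ne0$, then
$\e(i,j_0)=-d(j_0)/2$ for all $i$, and adding the differences $d(j)$ shows
that $\e$ depends only on $j$. This proves (2).

For (3), we cut $M$ into its $n$ rows instead. Each row is a cycle of $2m$
blocks glued along their sides $W$ and $E$. Take
$(\theta,\varphi)=(\pi/4,\pi/6)$, so that all corners are right angles. In
a block of sign $\eta$ take $\kappa=r^{2\eta}$, so that
$\rho(W)=\rho(E)=1$. Left and right clasps alternate along the row, so
single corners are glued to single corners and double corners to double
corners. Thus the weights agree, and the row has a complete hyperbolic
structure with totally geodesic boundary. Each block has volume
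$$2\Lambda(\tfrac{\pi}{12})-2\Lambda(\tfrac{5\pi}{12})
+4\Lambda(\tfrac\pi6)+4\Lambda(\tfrac\pi4)=\tfrac12(5v_3+v_8),$$
by the identity $\Lambda(2x)=2\Lambda(x)-2\Lambda(\pi/2-x)$.

The complement of a braid is a product. Hence the complement of a cabled
form is obtained by gluing the same rows cyclically, by other
homeomorphisms. If $n$ is even, apply Theorem \ref{known} (2) to the union
of the even rows and the union of the odd rows. If $n$ is odd, apply it to
the double cover with $2n$ rows, and recall that a link complement with a
hyperbolic finite cover is hyperbolic. This completes the proof of
Theorem \ref{main}.
\qed

\section{Proof of Theorem \ref{sums}.}

Let $K$ be any link in $T\times\R$ such that $H_2\cup K$ is the closure of
a string link $\sigma$ with $n+1$ strings. Take a diagram of $\sigma$ with
$l$ crossings in which every string has an undercrossing. Its Wirtinger
presentation has $l$ relations. The generators are the initial arcs
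$g_0,\ldots,g_n$ and $l$ further arcs, among which are the terminal arcs
$g_0',\ldots,g_n'$. The group of $H\cup K$ is obtained by adding the
meridian $t$ of $H_1$ and the relations $tg_it^{-1}=g_i'$. This
presentation has deficiency one, and its abelianized Fox matrix is
\begin{equation}\label{fox}
\begin{pmatrix}P&Q&0\\ tI&-J&u\end{pmatrix}.
\end{equation}
The three groups of columns correspond to the $g_i$, to the further arcs,
and to $t$. The matrix $J$ selects the arcs $g_i'$, and $u$ is the column
with entries $1-s_i$. The matrices $P$ and $Q$ do not involve $t$.

When all $s_i=1$, the Wirtinger relations identify consecutive arcs, so
$\det Q$ becomes $\pm1$. Hence $Q$ is invertible over the field
$F=\mathbb Q(s_0,\ldots,s_n)$. The {\it Gassner matrix} of $\sigma$ is
$G=-JQ^{-1}P$ (see \cite{KLW}). Row operations turn the second row of
\eqref{fox} into $(tI-G,\ 0,\ u)$. For a link with at least two components,
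deleting the column of $t$ leaves a matrix whose determinant is $t-1$ times
the Alexander polynomial \cite{To}. Therefore
\begin{equation}\label{factor}
(t-1)\Delta_K\doteq\det Q\cdot\det(tI-G).
\end{equation}

\begin{claim}\label{gassner}
If $K$ is a swatch, then $G=I+uw$ for a row vector $w$ over $F$ with
$wu=0$.
\end{claim}

Let $Y$ be the exterior of $H\cup K$, and use the twisted coefficients $F$
given by $t\mapsto1$ and $s_i\mapsto s_i$. The matrix \eqref{fox} presents
$H_1(Y,\mathrm{pt};F)$, so
\begin{equation}\label{dim}
\dim H_1(Y,\mathrm{pt};F)=n+2-\rank(I-G,\ u).
\end{equation}

We recall why this dimension is a concordance invariant. Let $Z$ be the
exterior of a concordance from $H\cup K$ to $H\cup U_n$. Let $C$ be the
chain complex of $(Z,Y)$ over
$\Z[t^{\pm1},s_0^{\pm1},\ldots,s_n^{\pm1}]$. By Alexander duality, $C$
becomes acyclic when all variables are set to $1$. Lift a chain contraction
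of this integral complex to a map $h$ on $C$. In each degree the
determinant of $\partial h+h\partial$ takes the value $1$ at
$(1,\ldots,1)$, so its image in $F$ is non-zero. Thus $C\otimes F$ has a
null-homotopic automorphism, and $H_*(Z,Y;F)=0$. The same holds at the
other end of $Z$.

Consequently the number \eqref{dim} is the same for $K$ as for $U_n$, whose
Gassner matrix is $I$. Hence $\rank(I-G,\ u)=1$, that is, $G=I+uw$ for some
$w$. Let $u'$ be the column whose entry at a further arc of the $i$th
string is $1-s_i$. The fundamental formula of Fox calculus gives
$Pu+Qu'=0$, so $Gu=Ju'=u$. Therefore $wu=0$, and the claim is proved.

Let $Q_k$ and $G_k=I+uw_k$ be the matrices of $\sigma_k$. For the stacked
diagram of $\sigma_1\sigma_2$, the matrix $Q$ is block triangular with
diagonal blocks $Q_1,Q_2$. Since the Gassner matrix expresses the terminal
generators in terms of the initial ones, we have
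$$G=G_2G_1=I+u(w_1+w_2).$$
Each of $G_1-I$, $G_2-I$ and $G-I$ has square zero. So $G_1$, $G_2$ and $G$
all have characteristic polynomial $(t-1)^{n+1}$. By \eqref{factor},
$$\Delta_{L_k}\doteq(t-1)^n\det Q_k,\qquad
\Delta_L\doteq(t-1)^n\det Q_1\det Q_2.$$
This proves (1).

For (2), the meridional annulus gives a thrice-punctured sphere $\Sigma_k$
in the complement of $L_k$. A simple closed curve in $\Sigma_k$ which does
not bound a disk surrounds one puncture. Up to inversion, its homology
class in the complement is $s_0$, $s_1$ or $s_0s_1$, which is non-trivial.
Hence $\Sigma_k$ is incompressible, and by Theorem \ref{known} (3) we may
take it to be totally geodesic. The complement of $L$ is obtained by
cutting the two complements along $\Sigma_1$ and $\Sigma_2$ and gluing the
pieces to each other. Every homeomorphism between hyperbolic
thrice-punctured spheres is isotopic to an isometry. So the two structures
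fit together to a complete structure, and the volumes add.
\qed

\section{Examples}

We show that the hypotheses in both parts of Theorem \ref{sums} are needed.

\begin{prop}
{\rm(1)} Volume is not additive under meridional annulus sums of hyperbolic
swatches with two components.

{\rm(2)} Volume is not additive under the other annulus sum, which puts one
swatch above another, even for swatches with one component.
\end{prop}

{\it Proof.}
Let $\e(i,j)=(-1)^{i+j}$ be the $2\times2$ chart of seed fabric. It is not
striped, so $\vol(L(\e))>4V$ by Theorem \ref{main}. Each of its two columns
is a $1\times2$ garter chart, whose link has two components and volume
$2V$. This gives (1). Each of its two rows is a $2\times1$ rib chart, whose
link has one component and volume $2V$. This gives (2).
\qed

\begin{ex}
The formula of Theorem \ref{sums} (1) can fail for links which are not
swatches. Let $L_1$ and $L_2$ be obtained from $U_2$ by giving the two
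longitudes a positive and a negative full twist respectively. Their
Gassner matrices have eigenvalues $1,1,(s_1s_2)^{\pm1}$, and $\det Q$ is a
unit for a braid. By \eqref{factor},
$$\Delta_{L_1}\Delta_{L_2}\doteq(t-1)^2(t-s_1s_2)(t-s_1^{-1}s_2^{-1}).$$
On the other hand $L_1*L_2=U_2$, and
$(t-1)^2\Delta_{U_2}\doteq(t-1)^4$.
\end{ex}

We do not claim that the upper bound in Theorem \ref{main} (1), or the
bound in Theorem \ref{main} (3), is sharp.

\end{document}
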